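\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Map}{{\rm Map}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\lmdim}{{\rm lmdim}}
\newcommand{\umdim}{\overline{\rm mdim}_{\rm M}}
\newcommand{\Wdim}{{\rm Wdim}}
\newcommand{\Ldim}{{\rm Ldim}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\rM}{{\rm M}}
\newcommand{\rH}{{\rm H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ocap}{ocap}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
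\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bpi}{{\boldsymbol\pi}}

\begin{document}

\title{Light maps and Hurewicz's inequality for sofic mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B02, 54F45.}
\keywords{sofic group, conditional mean dimension, light map, metric mean dimension}

\begin{abstract}
For a factor map between actions of a sofic group we introduce a topological invariant, the light conditional mean dimension, which satisfies a Hurewicz inequality. It is at most Liang's conditional mean dimension, sometimes strictly, and at most the conditional mean Hausdorff dimension of every metric. This sharpens both Liang's inequality and the recent inequality of Huo, Ouyang, Shi and Tsukamoto for $\bZ$-actions.

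For amenable groups we bound the new invariant by the upper metric mean dimensions of the individual fibers. Hence a factor map that lowers mean dimension has a fiber of infinite entropy. Under the uniform Rokhlin property, a suitable metric turns the metric bounds into equalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Hurewicz, a continuous map between compact metrizable spaces lowers dimension by no more than the largest dimension of a fiber \cite[Theorem VI 7]{HW41}. Tsukamoto asked whether the same is true of Gromov's mean dimension \cite{G99, LW00} for a factor map $\pi\colon X\to Y$, and later found a counterexample \cite{T22}. So the mean dimension of the fibers must be replaced by a larger term. Two replacements are known.

The first is topological. For actions of a sofic group with sofic approximation $\Sigma$, Liang \cite[Theorem 4.10]{L24} proved
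\begin{equation}\label{Liang}
\mdim_\Sigma(X)\le \mdim_\Sigma(Y|X)+\mdim_\Sigma(X|Y),
\end{equation}
extending his result for amenable groups \cite{L22}. Here $\mdim_\Sigma(X|Y)$ is the conditional mean dimension, and $\mdim_\Sigma(Y|X)\le\mdim_\Sigma(Y)$.

The second depends on a metric $\rho_X$ on $X$. For $\bZ$-actions, Huo, Ouyang, Shi and Tsukamoto \cite{HOST} recently proved
\begin{equation}\label{HOST}
\mdim(X)\le\mdim(Y)+\mdim_\rM(X|Y,\rho_X),
\end{equation}
where the last term is the lower conditional metric mean dimension. The case where $X$ is a full shift over a cube is due to Shi and Tsukamoto \cite{ST23, T23}, and Liang extended that case to sofic groups \cite[Theorem 6.14]{L24}. Liang asked whether the topological term is always at most the metric one \cite[Question 4.4]{L22}. It is not (Example \ref{antipodal}), which leads to the following problem.

\begin{problem}
Is there a topological invariant, bounded above by both terms, for which Hurewicz's inequality holds? Can it be estimated one fiber at a time?
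\end{problem}

Conditional mean dimension counts the parameters that must be added to $\pi$ to make all fibers small. We require only that the \emph{connected components} of the fibers become small, and obtain an invariant $\lmdim_\Sigma(X|Y)$. Our main result, Theorem \ref{main}, says that for every sofic group and every metric $\rho_X$,
\begin{gather*}
\mdim_\Sigma(X)\le \mdim_\Sigma(Y|X)+\lmdim_\Sigma(X|Y),\\
\lmdim_\Sigma(X|Y)\le\min\bigl\{\mdim_\Sigma(X|Y),\ \mdim_{\Sigma,\rH}(X|Y,\rho_X)\bigr\}.
\end{gather*}
The last quantity is a conditional form of the mean Hausdorff dimension of \cite{LT19}, and is at most the conditional metric mean dimension. The theorem thus improves both \eqref{Liang} and \eqref{HOST}. It also contains \cite[Theorems 6.14 and 6.15]{L24}.

The metric term in \eqref{HOST} takes the supremum over fibers at each scale separately, so it can be positive when every fiber has finite entropy. For infinite amenable groups, Theorem \ref{single fiber} moves the supremum outside all limits:
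\[
\mdim(X)\le\mdim(Y)+\sup_{y\in Y}\umdim(\pi^{-1}(y),\rho_X).
\]
In the converse direction, Theorem \ref{attained} shows that under the uniform Rokhlin property the new invariant \emph{equals} the minimum of $\mdim_\rM(X|Y,\rho_X)$ over all metrics. This is a relative form of theorems of Lindenstrauss \cite{L99} and Lindenstrauss--Tsukamoto \cite{LT19}. To our knowledge these three theorems are new already for $\bZ$.

The geometric input is Theorem \ref{cube}. It says that a map whose fibers have small $s$-dimensional Hausdorff content can be made light, at a fixed scale, by adding about $s$ real functions. No condition is placed on the domain or the target. The closest earlier result is the waist inequality of \cite{HOST}, which bounds covering numbers of fibers from below when the target has small dimension. It is proved by Morse theory on spheres and homotopy theory, and has the same threshold $s+2$ as ours. We use the gradient flow of a potential of Riesz type. Such potentials have negative Hessian trace on planes of large dimension (compare \cite{HL13}), so the argument of Douady and Oesterl\'e \cite{DO80} bounds the dimension of the attractor. A theorem of Pasynkov then supplies the additional functions. The reduction to a cube comes from \cite{LW00}.

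\section{Preliminaries}

This section fixes notation and collects the tools we need. A \emph{compactum} is a compact metrizable space, and maps between compacta are continuous. Throughout, $\pi\colon X\to Y$ is a factor map between actions of a countable sofic group $\Gamma$ on compacta with compatible metrics $\rho_X,\rho_Y$. We write $\cF(\Gamma)$ for the nonempty finite subsets of $\Gamma$, and $[d]=\{1,\dots,d\}$.

\subsection{Dimensions at a fixed scale}
Let $\rho$ be a continuous pseudometric on a compactum $K$. A map on $K$ is an \emph{$\varepsilon$-embedding} if its fibers have diameter less than $\varepsilon$. The least dimension of a compactum receiving one is $\Wdim_\varepsilon(K,\rho)$.

For $A\subseteq K$ and $0<r<1$, let $S_r(A,\rho)$ be the least number of sets of diameter less than $r$ that cover $A$. These sets may be taken open. Let $\dim_\rH(A,\rho,r)$ be the infimum of the $s>0$ such that $A$ has a countable cover by sets $E_j$ of diameter less than $r$ with $\sum_j(\diam E_j)^s<1$. For nonempty $A$,
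\begin{equation}\label{HM}
\dim_\rH(A,\rho,r)\le \frac{\log S_{r'}(A,\rho)}{\log(1/r')}\qquad(0<r'\le r).
\end{equation}

Given $0<\varepsilon\le1$, take an $(\varepsilon/3)$-dense set $\{x_1,\dots,x_m\}$ in $K$ and put
\[
u_i(x)=\min\{1,\max\{0,3\rho(x,x_i)/\varepsilon-1\}\}.
\]
We call $u\colon K\to[0,1]^m$ an \emph{$\varepsilon$-coordinate map}. It is $(3/\varepsilon)$-Lipschitz for $\|\cdot\|_\infty$, and
\begin{equation}\label{coordinates}
\rho(x,x')\ge\varepsilon\ \Longrightarrow\ u_i(x)=0\text{ and }u_i(x')=1\text{ for some }i.
\end{equation}

\subsection{Sofic invariants}
Fix a sofic approximation $\Sigma=\{\sigma_i\colon\Gamma\to\Sym(d_i)\}$ with $d_i\to\infty$. A pseudometric $\rho$ on $X$ induces the maximum pseudometric $\rho_\infty$ on $X^d$. Unless stated otherwise, $X^d$ and $Y^d$ carry $\rho_{X,\infty}$ and $\rho_{Y,\infty}$, which we omit from the notation. For $\sigma\colon\Gamma\to\Sym(d)$, let $\Map(F,\delta,\sigma)$ be the set of $\varphi\in X^d$ with
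\[
\frac1d\sum_{v\in[d]}\rho_X(s\varphi(v),\varphi(\sigma_s(v)))^2\le\delta^2\quad\text{for all }s\in F.
\]
If $\phi(\cK)\geq0$ is an increasing function of a nonempty closed set $\cK\subseteq X^d$, put $\phi(\emptyset)=-\infty$ and
\[
\langle\phi(\cK)\rangle=\inf_{F\in\cF(\Gamma)}\inf_{\delta>0}\limsup_{i\to\infty}\frac{\phi(\Map(F,\delta,\sigma_i))}{d_i}.
\]
The pairs $(F,\delta)$ are directed, so $\langle\cdot\rangle$ is subadditive. We assume that for each $(F,\delta)$ infinitely many of the sets $\Map(F,\delta,\sigma_i)$ are nonempty. Otherwise every bracket is $-\infty$ and Theorem \ref{main} is trivial.

Call $\cA\subseteq X^d$ \emph{$\theta$-vertical} if $\diam\pi^d(\cA)\le\theta$. Let $\Wdim_\varepsilon(\cK;\theta)$ be the least dimension of a compactum $P$ admitting a map $\cK\to P$ that separates every $\theta$-vertical pair of points at distance at least $\varepsilon$. With $\cA$ ranging over the $\theta$-vertical subsets of $\cK$, put
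\begin{align*}
\mdim_\Sigma(X)&=\sup_\varepsilon\,\langle\Wdim_\varepsilon(\cK)\rangle,\\
\mdim_\Sigma(Y|X)&=\sup_\theta\,\langle\Wdim_\theta(\pi^d(\cK))\rangle,\\
\mdim_\Sigma(\pi)&=\sup_\varepsilon\,\bigl\langle\max_{\psi\in Y^d}\Wdim_\varepsilon(\cK\cap(\pi^d)^{-1}(\psi))\bigr\rangle,\\
\mdim_\Sigma(X|Y)&=\sup_\varepsilon\inf_\theta\,\langle\Wdim_\varepsilon(\cK;\theta)\rangle,\\
\mdim_{\Sigma,\rM}(X|Y,\rho_X)&=\liminf_{r\to0}\frac{\inf_\theta\langle\max_\cA\log S_r(\cA)\rangle}{\log(1/r)},\\
\mdim_{\Sigma,\rH}(X|Y,\rho_X)&=\sup_{0<r<1}\inf_\theta\,\bigl\langle\sup_\cA\dim_\rH(\cA,\rho_{X,\infty},r)\bigr\rangle.
\end{align*}
The first five are the invariants of \cite{L24}. That paper uses separated sets in place of $S_r$, which gives the same value.

\subsection{Amenable groups}
A set $F\in\cF(\Gamma)$ is \emph{$(K,\tau)$-invariant} if $|KF\setminus F|<\tau|F|$, and $\lim_F$ refers to increasingly invariant sets. By the Ornstein--Weiss lemma, $\lim_F\phi(F)/|F|$ exists whenever $\phi\ge0$ is subadditive and right invariant \cite[Lemma 2.1]{L24}. We write $\rho_F(x,x')=\max_{s\in F}\rho(sx,sx')$. We use two forms of the Ornstein--Weiss quasi-tiling theorem; see \cite[Lemma 4.4]{LT14} and \cite[Lemma 3.2]{Li13}.

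\begin{lemma}\label{tiling}
Let $\Gamma$ be amenable, $K\in\cF(\Gamma)$ and $0<\tau<1$. Each of the following holds for some $(K,\tau)$-invariant sets $T_1,\dots,T_\ell$.
\begin{enumerate}
\item Every sufficiently invariant $A\in\cF(\Gamma)$ contains pairwise disjoint translates $T_jc$ $(j\in[\ell],\ c\in C_j)$ covering all but at most $\tau|A|$ of its points.
\item For all large $i$ there are $\cC_1,\dots,\cC_\ell\subseteq[d_i]$ such that $(s,c)\mapsto\sigma_{i,s}(c)$ is injective on $\bigsqcup_jT_j\times\cC_j$ and misses at most $\tau d_i$ points.
\end{enumerate}
\end{lemma}

\subsection{Light maps}
Again let $\rho$ be a continuous pseudometric on a compactum $K$.

\begin{definition}
A map on $K$ is \emph{$(\varepsilon,\rho)$-light} if every connected component of every fiber has $\rho$-diameter less than $\varepsilon$. For a map $g\colon K\to Q$, let $\Ldim_\varepsilon(g,\rho)$ be the least dimension of a compactum $P$ admitting a map $f\colon K\to P$ such that $(f,g)\colon K\to P\times Q$ is $(\varepsilon,\rho)$-light.
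\end{definition}

\begin{lemma}\label{stable}
Let $h\colon K\to R$ be a map to a compact metric space whose restriction to a closed set $Z$ is $(\varepsilon,\rho)$-light. There are $\theta>0$ and a neighborhood $O$ of $Z$ such that every connected $C\subseteq O$ with $\diam h(C)\le\theta$ has $\rho$-diameter less than $\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $C_n$ with $\theta=1/n$ and with neighborhoods shrinking to $Z$. A subsequential Hausdorff limit of the sets $\overline{C_n}$ is connected, lies in a fiber of $h|_Z$, and has $\rho$-diameter at least $\varepsilon$.
\end{proof}

\begin{lemma}\label{split}
Let $h\colon K\to R$ be an $(\varepsilon,\rho)$-light map to a compact metric space. For every open $V\subseteq R$ of sufficiently small diameter, $h^{-1}(V)$ is a finite disjoint union of open sets of $\rho$-diameter less than $\varepsilon$. Moreover $\Wdim_\varepsilon(K,\rho)\le\dim R$.
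\end{lemma}

\begin{proof}
A component of a compactum is the intersection of its clopen neighborhoods. Hence each fiber $h^{-1}(z)$ is a finite disjoint union of closed sets of diameter less than $\varepsilon$. Enlarge these to disjoint open sets of diameter less than $\varepsilon$. They cover the preimage of a neighborhood of $z$, so Lebesgue's covering lemma gives the first assertion.

Now take a fine finite open cover of $R$ of multiplicity at most $\dim R+1$, and split the preimages of its members. This gives an open cover of $K$ of mesh less than $\varepsilon$ and no larger multiplicity. A canonical map to its nerve is an $\varepsilon$-embedding.
\end{proof}

The next lemma is Pasynkov's theorem \cite{P96}; see also \cite{TV02}.

\begin{lemma}\label{Pasynkov}
Let $h\colon Z\to R$ be a map between finite-dimensional compacta whose fibers have dimension at most $n$. Then there is a map $\psi\colon Z\to[0,1]^n$ such that the fibers of $(\psi,h)$ have dimension at most $0$.
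\end{lemma}

\section{Maps with fibers of small Hausdorff content}

In this section we construct light maps from metric information on fibers. No dynamics is involved. The symbol $\bpi$ denotes the number $3.14\ldots$.

\begin{theorem}\label{cube}
Let $g\colon K\to Q$ and $u\colon K\to[0,1]^N$ be maps of compacta. Let $s>0$, let $k>s+2$ be an integer, and put
\[
G=k-s-2,\qquad c=2^{-N-2}\Bigl(\frac{G}{20N}\Bigr)^{s/2}.
\]
Suppose that each set $u(g^{-1}(q))$ has a countable cover $\{E_j\}$ with $\sum_j\diam(E_j,\|\cdot\|_\infty)^s<c$. Then there is a map $f\colon K\to[0,1]^{k-1}$ such that, for every $i\in[N]$, no connected subset of a fiber of $(f,g)$ meets both $u_i^{-1}(0)$ and $u_i^{-1}(1)$.
\end{theorem}

If $k>N$ we can take $f=u$, so assume $k\le N$. The proof rests on Lemmas \ref{potential} and \ref{attractor}. We work on the flat torus $\bT=(\bR/2\bpi\bZ)^N$, on which $\Lambda=\{\pm1\}^N$ acts by changing signs. For a subspace $E\subseteq\bR^N$ with orthogonal projection $P_E$, write $\tr_EH=\tr(P_EH)$.

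\begin{lemma}\label{potential}
Under the hypotheses of Theorem \ref{cube}, there are a finite-dimensional simplex $\Delta$, a map $w\colon Q\to\Delta$, and smooth $\Lambda$-invariant functions $\Phi_p$ on $\bT$, depending affinely on $p\in\Delta$, such that:
\begin{enumerate}
\item $\Phi_{w(g(x))}(\bpi u(x))\ge1$ for all $x\in K$;
\item $\tr_E\nabla^2\Phi_p(\xi)\le-s/4$ whenever $\Phi_p(\xi)\ge1$ and $\dim E=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness and the strict inequality in the hypothesis, each $u(g^{-1}(q))$ is covered by finitely many open $\ell^\infty$-balls $B$ whose radii satisfy $\sum_Br_B^s<c$. The same balls work for all points near $q$. So there are an open cover $O_1,\dots,O_n$ of $Q$ and such families $\cB_1,\dots,\cB_n$, with $\cB_l$ covering $u(g^{-1}(O_l))$. Let $w=(w_1,\dots,w_n)$ be a partition of unity subordinate to this cover, viewed as a map to the standard simplex $\Delta$.

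For a ball $B$ with center $z$ and radius $r$, put
\[
b=\frac{\bpi^2Nr^2}{2},\qquad D(\xi)=\sum_{i=1}^N\bigl(1-\cos(\xi_i-\bpi z_i)\bigr),\qquad \kappa_B=\Bigl(\frac{2b}{b+D}\Bigr)^{s/2}.
\]
On $\bpi B$ we have $D\le b$, and hence $\kappa_B\ge1$. Therefore (1) holds for
\[
\Phi_p(\xi)=\sum_{l=1}^np_l\sum_{B\in\cB_l}\sum_{\lambda\in\Lambda}\kappa_B(\lambda\xi).
\]

\noindent{\bf Claim.} If $\dim E=k$, then $\tr_E\nabla^2\kappa_B\le\frac s2\bigl(-\kappa_B+2(20N/G)^{s/2}r^s\bigr)$.

\medskip
Each $\lambda$ is an isometry, so summing the Claim gives
\[
\tr_E\nabla^2\Phi_p\le\frac s2\Bigl(-\Phi_p+2^{N+1}(20N/G)^{s/2}c\Bigr)=\frac s2\Bigl(\frac12-\Phi_p\Bigr).
\]
This proves (2).

\medskip
\noindent{\it Proof of Claim.} Since $\sin^2t\le2(1-\cos t)$, we have $|\nabla D|^2\le2D$. Also
\[
\tr_E\nabla^2D=k-\sum_i|P_Ee_i|^2\bigl(1-\cos(\xi_i-\bpi z_i)\bigr)\ge k-D.
\]
Write $a=s/2$. Then
\begin{align*}
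\tr_E\nabla^2\kappa_B&=\frac{a\kappa_B}{b+D}\Bigl(-\tr_E\nabla^2D+(a+1)\frac{|P_E\nabla D|^2}{b+D}\Bigr)\\
&\le a\kappa_B\,\frac{D-G}{b+D}\le a\kappa_B\Bigl(1-\frac G{b+D}\Bigr).
\end{align*}
Where $b+D\le G/2$, this is at most $-a\kappa_B$. Elsewhere it is at most $-a\kappa_B+2a\kappa_B$, and there $\kappa_B\le(4b/G)^{s/2}\le(20N/G)^{s/2}r^s$ because $2\bpi^2<20$.
\end{proof}

Let $\phi_p^t$ be the flow of the vector field $\nabla\Phi_p$. As $\Phi_p$ is nondecreasing along it, the compact sets $\phi_p^t(\{\Phi_p\ge1\})$ decrease with $t\ge0$. Their intersection $A_p$ satisfies $\phi^t_p(A_p)=A_p$. The next lemma is a case of the Douady--Oesterl\'e estimate, whose short proof we include.

\begin{lemma}\label{attractor}
$\dim A_p\le k-1$ for every $p\in\Delta$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k$ be independent solutions of the linearized equation $\dot v=(\nabla^2\Phi_p)v$ along an orbit in $A_p$, and let $E_t$ be their span at time $t$. Liouville's formula gives
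\[
\frac d{dt}\log|v_1\wedge\dots\wedge v_k|=\tr_{E_t}\nabla^2\Phi_p\le-s/4 .
\]
So we can fix $t$ such that, at each $\xi\in A_p$, the singular values $\alpha_1\ge\dots\ge\alpha_N$ of the derivative of $T=\phi_p^t$ satisfy $(8\sqrt N)^k\alpha_1\cdots\alpha_k\le1/2$.

Since $T$ is a diffeomorphism of $\bT$, the value $\alpha_k$ is bounded away from zero. By Taylor's formula there is $r_0>0$ with the following property. For $\xi\in A_p$ and $r\le r_0$, the image under $T$ of the closed Euclidean $r$-ball about $\xi$ lies in a box with sides $4\alpha_1r,\dots,4\alpha_{k-1}r,4\alpha_kr,\dots,4\alpha_kr$. This box is covered by at most $2^k\alpha_1\cdots\alpha_k/\alpha_k^k$ cubes of diameter $4\sqrt N\alpha_kr$. The $k$-th powers of their diameters sum to at most $r^k/2$. In particular each diameter is at most $r_0$.

Let $H<\infty$ be the infimum of $\sum_j(\diam E_j)^k$ over countable covers of $A_p$ by sets of diameter at most $r_0$. A set $E_j$ meeting $A_p$ lies in a closed ball of radius $\diam E_j$ centered in $A_p$. Since $T(A_p)=A_p$, we get $H\le H/2$. Thus $A_p$ has zero $k$-dimensional Hausdorff measure, and Szpilrajn's theorem \cite[Chapter VII]{HW41} gives $\dim A_p\le k-1$.
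\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
The compact sets
\[
Z_t=\{(p,\phi_p^t(\xi)):\ p\in\Delta,\ \Phi_p(\xi)\ge1\}\subseteq\Delta\times\bT
\]
decrease to $Z=\{(p,\xi):\xi\in A_p\}$. Let $h\colon\Delta\times\bT\to\Delta$ be the projection. By Lemmas \ref{attractor} and \ref{Pasynkov} and Tietze's theorem, there is a map $\psi\colon\Delta\times\bT\to[0,1]^{k-1}$ such that $(\psi,h)|_Z$ has totally disconnected fibers. Every neighborhood of $Z$ contains some $Z_t$. So by Lemma \ref{stable} we can fix $t$ such that every connected subset of $Z_t$ on which $(\psi,h)$ is constant has diameter less than $1$ in the factor $\bT$.

Define
\[
J(x)=\bigl(w(g(x)),\ \phi^t_{w(g(x))}(\bpi u(x))\bigr),\qquad f=\psi\circ J.
\]
By Lemma \ref{potential}(1), $J$ maps $K$ into $Z_t$. Since $\Phi_p$ is $\Lambda$-invariant, $\partial_i\Phi_p$ vanishes on $\{\xi_i=0\}$ and on $\{\xi_i=\bpi\}$, so the flow preserves both sets. Suppose a connected subset $C$ of a fiber of $(f,g)$ met both $u_i^{-1}(0)$ and $u_i^{-1}(1)$. Then $J(C)$ would be a connected subset of $Z_t$ on which $(\psi,h)$ is constant, and its diameter in $\bT$ would be at least $\bpi$. This contradicts the choice of $t$.
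\end{proof}

\begin{corollary}\label{static}
Let $\rho$ be a continuous pseudometric on $X$ and $0<\varepsilon,\beta\le1$. There is $r\in(0,1)$ such that for every $d$, every nonempty closed $\cK\subseteq X^d$ and every map $g\colon\cK\to Q$ to a compactum,
\[
\Ldim_\varepsilon(g,\rho_\infty)\le\sup_{q\in Q}\dim_\rH(g^{-1}(q),\rho_\infty,r)+2\beta d+2 .
\]
\end{corollary}

\begin{proof}
Let $u\colon X\to[0,1]^m$ be an $\varepsilon$-coordinate map, and choose $r$ with
\[
(3/\varepsilon)^mr^{\beta/2}<2^{-m-2}\bigl(\beta/(20m)\bigr)^{m/2}.
\]
Let $t$ be the supremum in the statement. Put $N=md$, $s=t+\beta d$ and $k=\lceil s+2+\beta d\rceil$. If $s\ge N$ we are done, since $u^d$ is an $\varepsilon$-embedding into $[0,1]^N$.

Suppose $s<N$. Each fiber of $g$ has a cover by sets $E_j$ of diameter less than $r$ with $\sum_j(\diam E_j)^{s-\beta d/2}<1$. Hence
\[
\sum_j(\diam u^d(E_j))^s\le\bigl((3/\varepsilon)^mr^{\beta/2}\bigr)^d<2^{-N-2}\Bigl(\frac{k-s-2}{20N}\Bigr)^{s/2}.
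\]
Theorem \ref{cube} gives $f\colon\cK\to[0,1]^{k-1}$, and $(f,g)$ is $(\varepsilon,\rho_\infty)$-light by \eqref{coordinates}. Finally $k-1\le t+2\beta d+2$.
\end{proof}

\section{Light conditional sofic mean dimension}

In this section we define the new invariant and prove the main theorem.

\begin{definition}
For a nonempty closed set $\cK\subseteq X^d$ put
\[
\Ldim_\varepsilon(\cK;\theta)=\max_g\Ldim_\varepsilon(g\circ\pi^d|_\cK,\rho_{X,\infty}),
\]
where $g$ ranges over the $\theta$-embeddings of $Y^d$ into compacta. The \emph{light conditional sofic mean dimension} of $\pi$ is
\[
\lmdim_\Sigma(X|Y)=\sup_{\varepsilon>0}\inf_{\theta>0}\,\langle\Ldim_\varepsilon(\cK;\theta)\rangle.
\]
\end{definition}

The maximum exists because every term is at most $\Wdim_\varepsilon(\cK)$. By uniform continuity and the comparison of the sets $\Map(F,\delta,\sigma)$ for different metrics \cite[Lemma 2.5]{L24}, the value $\lmdim_\Sigma(X|Y)$ does not depend on $\rho_X$ or $\rho_Y$.

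\begin{theorem}\label{main}
For every factor map $\pi\colon X\to Y$ between actions of a sofic group and every compatible metric $\rho_X$ on $X$:
\begin{enumerate}
\item $\mdim_\Sigma(X)\le\mdim_\Sigma(Y|X)+\lmdim_\Sigma(X|Y)$;
\item $\mdim_\Sigma(\pi)\le\lmdim_\Sigma(X|Y)\le\mdim_\Sigma(X|Y)$;
\item $\lmdim_\Sigma(X|Y)\le\mdim_{\Sigma,\rH}(X|Y,\rho_X)\le\mdim_{\Sigma,\rM}(X|Y,\rho_X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cK\subseteq X^d$ be nonempty and closed.

(1) Take a $\theta$-embedding $g_0\colon\pi^d(\cK)\to Q_0$ with $\dim Q_0$ minimal. Its fibers, together with the remaining singletons, form a closed equivalence relation on $Y^d$. The quotient map $g$ is a $\theta$-embedding of $Y^d$ into a compactum, and $g\circ\pi^d$ and $g_0\circ\pi^d$ have the same fibers in $\cK$. So there is $f\colon\cK\to P$ with $\dim P\le\Ldim_\varepsilon(\cK;\theta)$ such that $(f,g_0\circ\pi^d)\colon\cK\to P\times Q_0$ is $(\varepsilon,\rho_{X,\infty})$-light. By Lemma \ref{split},
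\[
\Wdim_\varepsilon(\cK)\le\Wdim_\theta(\pi^d(\cK))+\Ldim_\varepsilon(\cK;\theta).
\]
Hence $\langle\Wdim_\varepsilon(\cK)\rangle\le\mdim_\Sigma(Y|X)+\langle\Ldim_\varepsilon(\cK;\theta)\rangle$. Take the infimum over $\theta$ and then the supremum over $\varepsilon$.

(2) Taking $g$ to be the identity gives $f\colon\cK\to P$ with $\dim P\le\Ldim_\varepsilon(\cK;\theta)$ whose restriction to each fiber of $\pi^d$ is $(\varepsilon,\rho_{X,\infty})$-light. Lemma \ref{split} yields the first inequality. If $f$ is as in the definition of $\Wdim_\varepsilon(\cK;\theta)$, then $(f,g\circ\pi^d)$ is an $\varepsilon$-embedding for every $\theta$-embedding $g$. Thus $\Ldim_\varepsilon(\cK;\theta)\le\Wdim_\varepsilon(\cK;\theta)$, which yields the second.

(3) Given $0<\varepsilon,\beta\le1$, take $r$ from Corollary \ref{static}. The fibers of $g\circ\pi^d$ are $\theta$-vertical for every $\theta$-embedding $g$. So for all $\theta$,
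\[
\Ldim_\varepsilon(\cK;\theta)\le\sup_\cA\dim_\rH(\cA,\rho_{X,\infty},r)+2\beta d+2.
\]
It follows that $\inf_\theta\langle\Ldim_\varepsilon(\cK;\theta)\rangle\le\mdim_{\Sigma,\rH}(X|Y,\rho_X)+2\beta$. This proves the first inequality, and the second follows from \eqref{HM}.
\end{proof}

By (1), the first inequality in (2) is strict for the example of \cite{T22}. The second can be strict as well.

\begin{example}\label{antipodal}
Let $X=([-1,1]^a)^\Gamma$ with the shift action, and let $Y$ be its quotient by $x\mapsto-x$. Given $r$, the preimage of any sufficiently small subset of $Y$ is covered by two sets of diameter less than $r$. So for small $\theta$, every $\theta$-vertical set has $S_r\le2^d$. Thus for every $\rho_X$,
\[
\lmdim_\Sigma(X|Y)=\mdim_{\Sigma,\rM}(X|Y,\rho_X)=0.
\]

On the other hand $\mdim_\Sigma(X|Y)\ge a/2$. To see this, put $\varepsilon=\min\{\rho_X(x,-x):\|x_{e_\Gamma}\|_\infty=1\}$. For $z$ in the boundary of the cube $([-1,1]^a)^d$, put $\varphi_z(v)=(z(\sigma_{t^{-1}}(v)))_{t\in\Gamma}$. When $\sigma$ is a good enough approximation, all $\varphi_z$ lie in $\cK=\Map(F,\delta,\sigma)$. The points $\varphi_z$ and $\varphi_{-z}$ have the same image under $\pi^d$ and are at least $\varepsilon$ apart. So a map $\cK\to P$ as in the definition of $\Wdim_\varepsilon(\cK;\theta)$ separates them. Since $P$ embeds in $\bR^{2\dim P+1}$, the Borsuk--Ulam theorem gives $2\dim P+1\ge ad$.

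For infinite amenable $\Gamma$ these sofic invariants agree with those of \cite{L22}, by \cite[Theorems 4.7 and 6.9]{L24}. So \cite[Question 4.4]{L22} has a negative answer.
\end{example}

\section{Individual fibers for amenable groups}

In this section and the next, $\Gamma$ is infinite and amenable. We first express the invariant through F{\o}lner sets, and then estimate it fiber by fiber. The function $F\mapsto\Ldim_\varepsilon(\pi,\rho_{X,F})$ is right invariant, and it is subadditive by taking products of maps. So we may put
\[
\lambda_\varepsilon=\lim_F\frac{\Ldim_\varepsilon(\pi,\rho_{X,F})}{|F|},\qquad\lmdim(X|Y)=\sup_{\varepsilon>0}\lambda_\varepsilon.
\]
The proof of the next proposition follows \cite[Theorem 3.1]{Li13} and \cite[Theorem 4.7]{L24}.

\begin{proposition}\label{amenable}
We have $\lmdim_\Sigma(X|Y)=\lmdim(X|Y)$. Consequently $\mdim(X)\le\mdim(Y)+\lmdim(X|Y)$.
\end{proposition}

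\begin{proof}
Write $\sigma=\sigma_i$ and $d=d_i$, with $i$ large. Given $F,\delta,K,\tau$, the proof of \cite[Lemma 4.8]{L24} constructs a $(K,\tau)$-invariant set $\tilde F$ with $|\tilde F|\ge(1-\tau)d$ and a map $x\mapsto\varphi_x$ from $X$ to $\Map(F,\delta,\sigma)$. The coordinates of $\varphi_x$ are the points $tx$ for $t\in\tilde F$, together with copies of one point independent of $x$. If $(f,\pi^d)$ is $(\varepsilon,\rho_{X,\infty})$-light, then $x\mapsto(f(\varphi_x),\pi(x))$ is $(\varepsilon,\rho_{X,\tilde F})$-light. Hence $\langle\Ldim_\varepsilon(\cK;\theta)\rangle\ge\lambda_\varepsilon$ for all $\theta$.

For the converse, fix $0<\varepsilon,\tau<1$ and an $\varepsilon$-coordinate map $u\colon X\to[0,1]^m$. Choose $T_1,\dots,T_\ell$ as in Lemma \ref{tiling}(2), so invariant that there are maps $f_j\colon X\to P_j$ with $\dim P_j\le(\lambda_{\varepsilon/2}+\tau)|T_j|$ for which $(f_j,\pi)$ is $(\varepsilon/2,\rho_{X,T_j})$-light. Let $\theta$ be given by Lemma \ref{stable} for all these maps, with $Z=X$. Put $F=\bigcup_jT_j$ and choose $\delta$ with $16|F|\delta^2\le\tau\varepsilon^2$.

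Let $\varphi\in\Map(F,\delta,\sigma)$. For $v=\sigma_s(c)$ with $s\in T_j$ and $c\in\cC_j$, put
\[
e_v(\varphi)=\max\{0,\rho_X(s\varphi(c),\varphi(v))-\varepsilon/4\}.
\]
For all other $v$ put $e_v=1$. By Chebyshev's inequality, at most $2\tau d$ of these numbers are nonzero. So the image of
\[
f(\varphi)=\Bigl(\bigl(e_v(\varphi),\,e_v(\varphi)u(\varphi(v))\bigr)_{v\in[d]},\ \bigl(f_j(\varphi(c))\bigr)_{j\in[\ell],\,c\in\cC_j}\Bigr)
\]
has dimension at most $(2(m+1)\tau+\lambda_{\varepsilon/2}+\tau)d$.

Let $g$ be a $\theta$-embedding of $Y^d$. Take $\varphi,\varphi'$ in a connected subset $C$ of a fiber of $(f,g\circ\pi^d)$, and let $v\in[d]$. If $e_v\ne0$ on $C$, then $u(\varphi(v))=u(\varphi'(v))$, so $\rho_X(\varphi(v),\varphi'(v))<\varepsilon$. Otherwise $v=\sigma_s(c)$ as above. The projection of $C$ to the coordinate $c$ is connected, $f_j$ is constant on it, and its image under $\pi$ has diameter at most $\theta$. Hence $\rho_X(s\varphi(c),s\varphi'(c))<\varepsilon/2$, and $e_v=0$ again gives $\rho_X(\varphi(v),\varphi'(v))<\varepsilon$.

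So $(f,g\circ\pi^d)$ is $(\varepsilon,\rho_{X,\infty})$-light. Letting $\tau\to0$ gives $\inf_\theta\langle\Ldim_\varepsilon(\cK;\theta)\rangle\le\lambda_{\varepsilon/2}$. The last assertion follows from Theorem \ref{main}(1), since sofic mean dimension equals mean dimension here \cite[Theorem 3.1]{Li13}.
\end{proof}

Fix a left F{\o}lner sequence $(F_n)$. For a nonempty closed set $A\subseteq X$ put
\[
h_r(A,\rho)=\limsup_{n\to\infty}\frac{\log S_r(A,\rho_{F_n})}{|F_n|},\qquad\umdim(A,\rho)=\limsup_{r\to0}\frac{h_r(A,\rho)}{\log(1/r)}.
\]

\begin{theorem}\label{single fiber}
Let $D<\lmdim(X|Y)$ and let $(r_k)$ be any positive sequence tending to $0$. There is an invariant Borel probability measure $\nu$ on $Y$ such that
\[
\limsup_{k\to\infty}\frac{h_{r_k}(\pi^{-1}(y),\rho_X)}{\log(1/r_k)}\ge D
\]
for all $y$ in a set of positive $\nu$-measure. Consequently
\[
\mdim(X)\le\mdim(Y)+\sup_{y\in Y}\umdim(\pi^{-1}(y),\rho_X).
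\]
In particular, if $\mdim(X)>\mdim(Y)$, then some fiber of $\pi$ has infinite topological entropy.
\end{theorem}

\begin{proof}
Choose $\varepsilon\le1$ with $\lambda_\varepsilon>D$, and an $\varepsilon$-coordinate map $u\colon X\to[0,1]^m$. The pseudometric $\rho(x,x')=\frac\varepsilon3\|u(x)-u(x')\|_\infty$ satisfies $\rho\le\rho_X$. By \eqref{coordinates}, $\Ldim_{\varepsilon/3}(\pi,\rho_F)\ge\Ldim_\varepsilon(\pi,\rho_{X,F})$ for all $F$.

Put $a_F^r(y)=\log S_r(\pi^{-1}(y),\rho_F)$. This function is upper semicontinuous in $y$, and increasing and subadditive in $F$. It satisfies $a^r_{Ft}(y)=a^r_F(ty)$ and
\begin{equation}\label{bounded}
0\le a_F^r\le m|F|\log(2/r).
\end{equation}

Embed $X$ in $X^{F_n}$ by $x\mapsto(sx)_{s\in F_n}$. Apply Corollary \ref{static} to $\rho$, the scale $\varepsilon/3$ and $g=\pi$, with $2\beta<\lambda_\varepsilon-D$. We obtain $r_*>0$ and, for all large $n$, points $y_n$ with $\dim_\rH(\pi^{-1}(y_n),\rho_{F_n},r_*)>D|F_n|$. By \eqref{HM}, the same fiber is then large at every finer scale:
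\begin{equation}\label{all scales}
a^r_{F_n}(y_n)\ge D|F_n|\log(1/r)\qquad\text{for all }r\le r_*.
\end{equation}
Let $\nu$ be a weak$^*$ limit point of the measures $|F_n|^{-1}\sum_{t\in F_n}\delta_{ty_n}$. It is invariant, so $a^r(\nu)=\lim_F|F|^{-1}\int a_F^r\,d\nu$ exists.

\medskip
\noindent{\bf Claim.} $a^r(\nu)\ge D\log(1/r)$ for all $r\le r_*$.

\medskip
By \eqref{bounded} we may apply the reverse Fatou lemma, first in $n$ and then in $k$. The Claim thus gives
\[
\int\limsup_{k\to\infty}\frac{h_{r_k}(\pi^{-1}(y),\rho)}{\log(1/r_k)}\,d\nu(y)\ge D.
\]
Since $\rho\le\rho_X$, the first assertion follows. Proposition \ref{amenable} gives the others.

\medskip
\noindent{\it Proof of Claim.} Fix $r$, drop it from the notation, and put $M=m\log(2/r)$. Given $\tau$, choose $T_1,\dots,T_\ell$ as in Lemma \ref{tiling}(1) with $\int a_{T_j}\,d\nu\le(a(\nu)+\tau)|T_j|$. Given $F$, take a quasi-tiled set $A$ so invariant that $A'=\{t:Ft\subseteq A\}$ has at least $(1-\tau)|A|$ elements.

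For $t\in A'$, the set $F$ is covered by the tiles $T_jct^{-1}$ that meet it, together with the points $s\in F$ for which $st$ lies in no tile. Each $s$ is of the latter kind for at most $\tau|A|$ values of $t$. Each $\gamma\in\Gamma$ lies in $C_jt^{-1}$ for at most $|C_j|$ values of $t$. Using subadditivity and summing over $t\in A'$, we get
\[
|A'|\,a_F(y)\le\sum_j|C_j|\sum_{\gamma\in T_j^{-1}F}a_{T_j}(\gamma y)+\tau M|A||F|.
\]
Since $\sum_j|C_j||T_j|\le|A|$, it follows that
\[
(1-\tau)a_F(y)\le\max_j\frac1{|T_j|}\sum_{\gamma\in T_j^{-1}F}a_{T_j}(\gamma y)+\tau M|F|.
\]
Take $F=F_n$ and $y=y_n$, divide by $|F_n|$, and pass to the limit along the subsequence defining $\nu$. By \eqref{all scales}, the F{\o}lner property and upper semicontinuity,
\[
(1-\tau)D\log(1/r)\le a(\nu)+\tau+\tau M.
\]
Now let $\tau\to0$.
\end{proof}

Choosing $(r_k)$ to realize the lower limit in $\mdim_\rM(X|Y,\rho_X)$ recovers \eqref{HOST}. The fiberwise term can be strictly smaller than the term in \eqref{HOST}.

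\begin{example}
Let $\Gamma$ act trivially on $Y=\{0\}\cup\{1/n:n\ge1\}$. Put $A_0=\{0\}$ and $A_{1/n}=\{j2^{-n}/n:1\le j\le2^n\}$. Let $X=\bigcup_y\{y\}\times A_y^\Gamma\subseteq Y\times[0,1]^\Gamma$, with a metric $\rho_X$ that dominates the distance between the coordinates at $e_\Gamma$. Every fiber has finite entropy, so the fiberwise term is $0$. But the fiber over $1/n$ has $h_r\ge n\log2$ for $r\le2^{-n}/n$, and so $\mdim_\rM(X|Y,\rho_X)\ge1$.
\end{example}

\section{Minimizing the conditional metric mean dimension}

In this section we show that our metric bounds are attained when the action has enough towers. For a continuous pseudometric $\rho$ on $X$ put
\[
h_r(\rho|Y)=\lim_F\frac1{|F|}\max_{y\in Y}\log S_r(\pi^{-1}(y),\rho_F),
\]
so that $\mdim_\rM(X|Y,\rho)=\liminf_{r\to0}h_r(\rho|Y)/\log(1/r)$.

The orbit capacity of $A\subseteq X$ is $\ocap(A)=\lim_F|F|^{-1}\max_x\sum_{t\in F}1_A(tx)$. For closed $A$ it is the maximum of $\mu(A)$ over invariant probability measures $\mu$. Hence a closed set of orbit capacity less than $\tau$ has an open neighborhood with the same property.

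The action on $X$ has the \emph{uniform Rokhlin property} \cite{N22} if for all $K$ and $\tau$ there are $(K,\tau)$-invariant sets $T_1,\dots,T_\ell$ and open sets $B_1,\dots,B_\ell$ such that the sets $sB_j$ $(j\in[\ell],\ s\in T_j)$ are pairwise disjoint and the complement of their union has orbit capacity less than $\tau$. Extensions of free minimal $\bZ^k$-actions are examples \cite{N24}.

\begin{theorem}\label{attained}
Suppose that $\Gamma\curvearrowright X$ has the uniform Rokhlin property. Then for every factor map $\pi\colon X\to Y$ there is a compatible metric $\rho$ on $X$ with
\[
\lmdim(X|Y)=\lim_{r\to0}\frac{h_r(\rho|Y)}{\log(1/r)}=\sup_{y\in Y}\umdim(\pi^{-1}(y),\rho).
\]
In particular $\lmdim(X|Y)=\min_{\rho_X}\mdim_\rM(X|Y,\rho_X)$.
\end{theorem}

As in \cite{L99, LT19}, we build the metric by successive perturbations along towers. Lemma \ref{counting} controls the covering numbers, and Lemma \ref{perturb} performs one perturbation.

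An \emph{observable} is a continuous map $v\colon X\to\bR^n$. All norms below are supremum norms. Put $\rho_v(x,x')=\|v(x)-v(x')\|$ and
\[
c(v)=\lim_F\frac1{|F|}\max_{x\in X}\bigl|\{(t,i)\in F\times[n]:v_i(tx)\ne0\}\bigr|.
\]
Let $E(v)$ be the Banach space of observables $v'\colon X\to\bR^n$ such that each $v_i'$ vanishes wherever $v_i$ does. Write $u\prec v$ if there are a finite partition $\cP$ of $X$ into arbitrary sets, a set $S\in\cF(\Gamma)$ and a constant $C>0$ such that
\[
\rho_u(x,x')\le C\max_{s\in S}\rho_v(sx,sx')
\]
whenever $x,x'$ lie in the same fiber of $\pi$ and in the same member of $\cP$. This relation is transitive, and $u\prec v$ implies $(u,w)\prec(v,w)$.

\begin{lemma}\label{counting}
If $v'\in E(v)$ and $u\prec v'$, then there is a constant $C'$ such that $h_r(\rho_u|Y)\le c(v)\log(1/r)+C'$ for all $r\in(0,1)$.
\end{lemma}

\begin{proof}
Take $\cP,S,C$ as above, with $e_\Gamma\in S$. For $x\in\pi^{-1}(y)$ record:
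\begin{itemize}
\item the member of $\cP$ containing $tx$, for each $t\in F$;
\item the set of pairs $(t,i)\in SF\times[n]$ with $v_i(tx)\ne0$;
\item the integer part of $2Cv_i'(tx)/r$, for each such pair.
\end{itemize}
Two points with the same record have $(\rho_u)_F$-distance at most $r/2$. As $F$ becomes more invariant, the number of records is at most
\[
|\cP|^{|F|}\,2^{n|SF|}\,(C''/r)^{(c(v)+o(1))|F|},
\]
where $C''$ does not depend on $r$, $F$ or $y$.
\end{proof}

\begin{lemma}\label{perturb}
Assume the uniform Rokhlin property and $D:=\lmdim(X|Y)<\infty$. Let $u\colon X\to\bR^m$ be a nonnegative observable and $\eta,\beta>0$. Then there are a nonnegative observable $v$ with $c(v)\le D+\beta$ and a bounded linear operator $\Theta\colon E(v)\to E(u)$ such that $\|\Theta v-u\|\le\eta$, and $\Theta v'\prec v'$ for all $v'\in E(v)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ such that $\rho_X<\varepsilon$ implies $\rho_u\le\eta$. Take towers $(B_j,T_j)$ whose complement has an open neighborhood $U$ with $\ocap(U)<\beta/(2m)$. Take the $T_j$ so invariant that there are maps $f_j\colon X\to P_j$ with
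\[
\dim P_j+1\le(D+\beta/2)|T_j|
\]
for which $(f_j,\pi)$ is $(\varepsilon,\rho_{X,T_j})$-light. Since $X\setminus U$ is compact, there are continuous functions $\chi_j\colon X\to[0,1]$ vanishing off $B_j$ such that
\[
\chi(x):=\sum_j\sum_{s\in T_j}\chi_j(s^{-1}x)\in[0,1]
\]
equals $1$ off $U$.

For each $j$ choose finite open covers $\{V_{ja}\}_a$ of $P_j$ and $\{W_{jb}\}_b$ of $Y$, the first of multiplicity at most $\dim P_j+1$. By Lemma \ref{split} we can take them so fine that each set $f_j^{-1}(V_{ja})\cap\pi^{-1}(W_{jb})$ is a finite disjoint union of nonempty open sets $O_{jabl}$ of $\rho_{X,T_j}$-diameter less than $\varepsilon$. Let $\{\alpha_{ja}\}_a$ and $\{\omega_{jb}\}_b$ be partitions of unity subordinate to the two covers. Define $v$ by the coordinates
\[
v_i=(1-\chi)u_i\quad(i\in[m]),\qquad v_{ja}=\chi_j\cdot(\alpha_{ja}\circ f_j).
\]

For fixed $x$, the sets $T_jt$ with $tx\in B_j$ are pairwise disjoint. Hence the number of $(t,j,a)$ with $t\in F$ and $v_{ja}(tx)\ne0$ is at most $(D+\beta/2)|\bigcup_jT_jF|$. The coordinates $v_i$ vanish off $U$. Therefore $c(v)\le D+\beta$.

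For $s\in T_j$ and $i\in[m]$ put
\[
\gamma_{jasi}(x)=\sum_{b,l}\omega_{jb}(\pi(x))\,1_{O_{jabl}}(x)\inf_{z\in O_{jabl}}u_i(sz).
\]
Then $0\le\gamma_{jasi}(x)\le u_i(sx)$ everywhere. On the open set $f_j^{-1}(V_{ja})$, the function $\gamma_{jasi}$ is continuous and satisfies $\gamma_{jasi}(x)\ge u_i(sx)-\eta$. For $v'\in E(v)$ define
\[
(\Theta v')_i(x)=v_i'(x)+\sum_{j,a}\sum_{s\in T_j}v'_{ja}(s^{-1}x)\,\gamma_{jasi}(s^{-1}x).
\]
This function is continuous, because $v'_{ja}$ vanishes off $f_j^{-1}(V_{ja})$. It vanishes wherever $u_i$ does. So $\Theta$ is a bounded linear operator from $E(v)$ to $E(u)$.

The number $(\Theta v)_i(x)$ is a convex combination of numbers within $\eta$ of $u_i(x)$, so $\|\Theta v-u\|\le\eta$. Finally, the coefficients $\gamma_{jasi}(s^{-1}x)$ depend only on $\pi(x)$ and on which of the sets $sO_{jabl}$ contain $x$. Hence $\Theta v'\prec v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attained}]
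Put $D=\lmdim(X|Y)$. For every metric $\rho$ we have $h_r(\pi^{-1}(y),\rho)\le h_r(\rho|Y)$. So by Theorem \ref{single fiber}, both $\mdim_\rM(X|Y,\rho)$ and $\sup_y\umdim(\pi^{-1}(y),\rho)$ are at least $D$. We may therefore assume $D<\infty$, and it suffices to find $\rho$ with $\limsup_{r\to0}h_r(\rho|Y)/\log(1/r)\le D$.

Choose continuous functions $w_1,w_2,\ldots\colon X\to[0,1]$ such that any two distinct points receive the values $0$ and $1$ under some $w_n$. Start with the zero observable $v^0$ and $M_0=1$. Inductively apply Lemma \ref{perturb} with
\[
u=(v^{n-1},w_n),\qquad\beta=1/n,\qquad\eta=2^{-n-2}/M_{n-1}.
\]
This gives an observable $v^n$ and an operator
\[
\Theta_n=(A_n,L_n)\colon E(v^n)\to E(v^{n-1})\times E(w_n).
\]
Put $M_n=M_{n-1}\max\{1,\|\Theta_n\|\}$. For $p>n$,
\[
\|A_{n+1}\cdots A_{p-1}(A_pv^p-v^{p-1})\|\le2^{-p-2}/M_n.
\]
So $\hat v^n=\lim_pA_{n+1}\cdots A_pv^p$ exists in $E(v^n)$. It satisfies $\|\hat v^n-v^n\|\le2^{-n-2}/M_n$ and $A_n\hat v^n=\hat v^{n-1}$. Put $\hat w_n=L_n\hat v^n$. Then $\|\hat w_n-w_n\|\le2^{-n-1}\le1/4$, so the functions $\hat w_n$ separate points and have oscillation at most $3/2$.

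We have $(\hat v^{n-1},\hat w_n)=\Theta_n\hat v^n\prec\hat v^n$. By induction, $z_n:=(\hat w_1,\dots,\hat w_n)\prec\hat v^n$. Lemma \ref{counting} gives constants $C_n\ge1$ with
\[
h_r(\rho_{z_n}|Y)\le(D+1/n)\log(1/r)+C_n\qquad(0<r<1).
\]
Choose a strictly decreasing positive sequence $(b_n)$ with $2b_n\le e^{-nC_n}$, and put
\[
\rho(x,x')=\max_{n\ge1}b_n|\hat w_n(x)-\hat w_n(x')|.
\]
This is a compatible metric. If $2b_{n+1}\le r<2b_n$, then every set of $(\rho_{z_n})_F$-diameter less than $r$ has $\rho_F$-diameter less than $r$. For such $r$,
\[
h_r(\rho|Y)\le h_r(\rho_{z_n}|Y)\le(D+2/n)\log(1/r),
\]
which completes the proof.
\end{proof}

\section{Question}

We do not know whether the uniform Rokhlin property is needed in Theorem \ref{attained}, and we have not settled \cite[Question 7.1]{L24}. In addition, our use of Fatou's lemma forces an upper limit over scales in Theorem \ref{single fiber}. This suggests the following.

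\begin{question}
Let $\Gamma$ be infinite and amenable. Is $\lmdim(X|Y)$ bounded by the supremum of the \emph{lower} metric mean dimensions of the individual fibers, or even of their mean Hausdorff dimensions?
\end{question}

\begin{thebibliography}{99}

\bibitem{DO80} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris S\'er. A-B 290 (1980), 1135--1138.

\bibitem{G99} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps. I}, Math. Phys. Anal. Geom. 2 (1999), 323--415.

\bibitem{HL13} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013), 149--169.

\bibitem{HOST} Q. Huo, K. Ouyang, R. Shi and M. Tsukamoto, \emph{Waist inequality and a Hurewicz-type theorem for mean dimension}, arXiv:2611.22390.

\bibitem{HW41} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

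\bibitem{Li13} H. Li, \emph{Sofic mean dimension}, Adv. Math. 244 (2013), 570--604.

\bibitem{LT14} H. Li and A. Thom, \emph{Entropy, determinants, and $L^2$-torsion}, J. Amer. Math. Soc. 27 (2014), 239--292.

\bibitem{L22} B. Liang, \emph{Conditional mean dimension}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2001.02603.

\bibitem{L24} B. Liang, \emph{Conditional sofic mean dimension}, arXiv:2401.09214.

\bibitem{L99} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES 89 (1999), 227--262.

\bibitem{LT19} E. Lindenstrauss and M. Tsukamoto, \emph{Double variational principle for mean dimension}, Geom. Funct. Anal. 29 (2019), 1048--1109.

\bibitem{LW00} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.

\bibitem{N22} Z. Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras}, J. Anal. Math. 146 (2022), 595--672.

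\bibitem{N24} Z. Niu, \emph{Comparison radius and mean topological dimension: $\bZ^d$-actions}, Canad. J. Math. 76 (2024).

\bibitem{P96} B. A. Pasynkov, \emph{On the geometry of continuous mappings of finite-dimensional metrizable compacta}, Proc. Steklov Inst. Math. 212 (1996), 138--162.

\bibitem{ST23} R. Shi and M. Tsukamoto, \emph{Application of waist inequality to entropy and mean dimension}, arXiv:2211.10158.

\bibitem{T22} M. Tsukamoto, \emph{On an analogue of the Hurewicz theorem for mean dimension}, arXiv preprint, 2022.

\bibitem{T23} M. Tsukamoto, \emph{Application of waist inequality to entropy and mean dimension: II}, arXiv preprint, 2023.

\bibitem{TV02} H. M. Tuncali and V. Valov, \emph{On dimensionally restricted maps}, Fund. Math. 175 (2002), 35--52.

\end{thebibliography}

\end{document}
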